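\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[Multiplier weak-type inequalities in several parameters]
{The Muckenhoupt--Wheeden Problem for Strong Maximal Operators and Square Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25, 42B35}

\begin{abstract}
Muckenhoupt and Wheeden asked which weights satisfy a weak $(p,p)$ inequality in which the weight acts as a multiplier. For $p>1$ we answer this question, in any number of parameters, for the strong maximal operator, its fractional and $\ell^r$-valued versions, and the dyadic square function. For the $\ell^r$-valued maximal operator the class is $A_p^*$ if $p\le r$ and $A_p$ if $p>r$. The square function behaves like the case $r=2$. The proofs rest on a covering theorem for rectangles and on a structure theorem: $w\in A_p^*$ if and only if every set of finite measure has a subset $E'$, of at least half its measure, such that $(w\chi_{E'},w)$ is a two-weight $A_p$ pair.
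\end{abstract}

\maketitle

\section{Introduction}

This paper is about the multiplier weak-type inequality
\begin{equation}\label{eq:mult}
 \|w^{1/p}Tf\|_{L^{p,\infty}}\lesssim\|f\|_{L^p(w)} .
\end{equation}
Here a weight $w$ is a measurable function with $0<w<\infty$ a.e., and the weak norm is taken with respect to Lebesgue measure. Muckenhoupt and Wheeden \cite{MW} introduced \eqref{eq:mult} and observed that it can hold for weights that are not locally integrable, such as $|x|^{-1}$ for the maximal operator on the line. They asked for a description of the admissible weights. The inequality later became part of the theory of mixed weak-type estimates \cite{Saw,CMP}, and it is the form of weak type used for matrix weights \cite{CIMPR,BYY}.

Sweeting \cite{Sw} solved the problem for the Hardy--Littlewood and fractional maximal operators when $p>1$. He showed that the necessary condition $A_p^*$ of \cite{MW}, and its fractional analogue, are sufficient. Wang and Zhang \cite{WZ} extended this to other Lorentz target spaces. Sweeting's argument uses two features of these operators: their level sets are disjoint unions of cubes, and they are suprema, so that no triangle inequality in $L^{1,\infty}$ is needed. The strong maximal operator lacks the first feature, square functions lack the second, and product square functions lack both. We solve the problem for these operators.

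Write $\R^n=\R^{n_1}\times\dots\times\R^{n_m}$. A \emph{rectangle} is a product of cubes, one from each factor, and $\avg f_R$ is the average of $f$ over $R$. Let
\[
 M_\alpha f=\sup_R|R|^{\alpha/n}\avg{|f|}_R\,\chi_R,\qquad M=M_0 .
\]
Thus $M$ is the Hardy--Littlewood operator if $m=1$ and the usual strong maximal operator if $m=n$. With $\sigma=w^{1-p'}$, put
\[
 [u,w]_{A_p}=\sup_R\,\avg u_R\avg\sigma_R^{p-1},\qquad
 [w]_{A_p^*}=\sup_R\frac{\|w\chi_R\|_{L^{1,\infty}}}{|R|}\avg\sigma_R^{p-1}.
\]
We write $w\in A_p$ if $[w,w]_{A_p}<\infty$, and $w\in A_p^*$ if $[w]_{A_p^*}<\infty$. Restricting the suprema to a product dyadic grid $\D$ gives the classes $A_p(\D)$ and $A_p^*(\D)$. The Haar square function of $\D$ is denoted by $S$.

\begin{remark}
Unlike $A_p$, the class $A_p^*$ cannot be tested one variable at a time. On $\R\times\R$, all slices of $|xy|^{-1}$ lie uniformly in $A_p^*(\R)$, but this weight is not in $L^{1,\infty}([0,1]^2)$. On the other hand, $|x-y|^{-1}\in A_p^*\setminus A_p$. Indeed, if $d=\sup_R|x-y|$, then $\avg\sigma_R^{p-1}\le d$ and $|R\cap\{|x-y|<t\}|\lesssim t|R|/d$.
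\end{remark}

Our characterizations hold for every $m\ge1$.

\begin{theorem}\label{thm:max}
Let $1<p<\infty$, $0\le\alpha<n/p$ and $\frac1q=\frac1p-\frac\alpha n$. Then
\[
 \|wM_\alpha f\|_{L^{q,\infty}}\lesssim\|f\|_{L^p(w^p)}
\]
for all $f$ if and only if $w^q\in A^*_{1+q/p'}$. In particular, $M$ satisfies \eqref{eq:mult} if and only if $w\in A_p^*$.
\end{theorem}

\begin{theorem}\label{thm:vec}
Let $1<p<\infty$ and $1<r\le\infty$.
\begin{enumerate}
\item The weights for which
\begin{equation}\label{eq:vec}
 \big\|w^{1/p}\|(Mf_k)_k\|_{\ell^r}\big\|_{L^{p,\infty}}
 \lesssim\big\|\,\|(f_k)_k\|_{\ell^r}\big\|_{L^p(w)}
\end{equation}
holds for all sequences $(f_k)$ form the class $A_p^*$ if $p\le r$, and the class $A_p$ if $p>r$.
\item The weights for which $S$ satisfies \eqref{eq:mult} for all locally integrable $f$ form the class $A_p^*(\D)$ if $p\le2$, and the class $A_p(\D)$ if $p>2$.
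\end{enumerate}
\end{theorem}

The case $m=1$ of Theorem \ref{thm:max} is the result of \cite{Sw}. As far as we know, Theorem \ref{thm:vec} is new even for $m=1$. The critical cases $p=r$ and $p=2$ require us to add arbitrarily many functions in $L^{1,\infty}$ without a logarithmic loss. This is made possible by the following description of $A_p^*$.

\begin{theorem}\label{thm:structure}
Let $1<p<\infty$. Then $w\in A_p^*$ if and only if there is a constant $C$ such that every set $E$ of finite measure has a subset $E'$ with
\[
 |E'|\ge\tfrac12|E|\qquad\text{and}\qquad[w\chi_{E'},w]_{A_p}\le C .
\]
\end{theorem}

This gives a transference principle for arbitrary operators. If $w\in A_p^*$ and $T$ maps $L^p(w)$ to $L^p(u)$ uniformly over all $u\ge0$ with $[u,w]_{A_p}\le1$, then $T$ satisfies \eqref{eq:mult}.

The functions $u=w\chi_{E'}$ have no regularity. Hence the two-weight theorems for $M$ in \cite{Per,LL}, which impose a Tauberian condition on $u$, do not apply. Sparse domination also fails for rectangles \cite{BCOR}. Our substitute is the next theorem.

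\begin{theorem}\label{thm:cover}
Let $f:\R^n\to[0,1]$ be measurable, let $0<\varepsilon\le1$, and let $\mathcal R\subset\D$ be a finite family with union $\Omega$. There is a finite family $\mathcal P\subset\D$ with union exactly $\Omega$ such that
\[
 \sum_{P\in\mathcal P}|P|\le C_n\,\varepsilon^{-2(m-1)}|\Omega|,
\]
and each $P\in\mathcal P$ lies in some $R\in\mathcal R$ with $|\avg f_P-\avg f_R|\le\varepsilon$.
\end{theorem}

The covering lemma of C\'ordoba and Fefferman \cite{CF} selects a subfamily covering a fixed portion of $\Omega$, and $u$ may be concentrated on the remainder. Theorem \ref{thm:cover} covers every point, at the price of subdividing the rectangles. We do not address the problem for $p=1$.

Section \ref{sec:prelim} fixes notation and collects properties of $A_p^*$ weights. The necessity statements are proved in Section \ref{sec:nec}. Section \ref{sec:suff} contains the proofs of Theorems \ref{thm:cover} and \ref{thm:structure}, followed by the sufficiency statements.

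\section{Preliminaries}\label{sec:prelim}

Constants may depend on $n$, on the exponents, on an upper bound for the $A_p^*$ characteristic of $w$, and on the constant in an assumed inequality. They never depend on the grid. We write $u(E)=\int_Eu$.

\subsection{Dyadic grids}
A dyadic grid $\D_i$ in $\R^{n_i}$ is the union of a two-sided sequence of partitions into congruent half-open cubes, each obtained from the previous one by bisection. A product grid $\D$ consists of the rectangles $Q_1\times\dots\times Q_m$ with $Q_i\in\D_i$. Every rectangle belongs to some product grid, up to a null set. By the one-third trick, there are $3^n$ product grids such that every rectangle is contained in a member of one of them of comparable volume.

The \emph{children} of $R\in\D$ are the $2^n$ rectangles obtained by bisecting all its edges. Its \emph{descendants} are $R$, its children, their children, and so on. The descendants of $R$ are nested or disjoint, and they differentiate $L^1(R)$.

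\subsection{Maximal operators and square functions}
Let $M^\D$ be the maximal operator over $\D$. Then $M$ is dominated by a constant times a sum of $3^n$ operators $M^\D$.

A dyadic cube in $\R^d$ carries $2^d-1$ Haar functions, which we normalize to take the values $\pm1$ on the cube. The Haar functions $h$ of $\D$ are their tensor products. Thus $|h|=\chi_{R_h}$ for some $R_h\in\D$, and $h$ is constant on each child of $R_h$. We set
\[
 Sf=\Big(\sum_h|\avg{fh}_{R_h}|^2\chi_{R_h}\Big)^{1/2}.
\]

We use the following classical facts.
\begin{enumerate}
\item[(A)] Let $1<p<\infty$ and $1<r\le\infty$. Then $M$ is bounded on $L^p(w;\ell^r)$ for $w\in A_p$, and $S$ is bounded on $L^p(w)$ for $w\in A_p(\D)$. For $m=1$ see \cite{AJ,Wil}. The general case follows by iteration, using Khintchine's inequality for $S$.
\item[(B)] Let $m=1$, and suppose that $\avg v_Q\le A\exp\avg{\log v}_Q$ for all $Q\in\D$. Then $\avg{v^s}_Q^{1/s}\lesssim\avg v_Q$ on $\D$ for some $s>1$. Moreover, $\|\Phi\|_{L^t(v)}\lesssim\|S\Phi\|_{L^t(v)}$ for finite Haar sums $\Phi$ and $0<t<\infty$. The exponent $s$ and the constants depend on $v$ only through $A$; see \cite{GW,Wil}.
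\end{enumerate}

\subsection{The class $A_p^*$}
Throughout, $b=\log w$ and $b_R=\avg b_R$. For cubes, the reverse H\"older property below was observed in \cite{Sw}.

\begin{lemma}\label{lem:basic}
Let $w\in A_p^*(\D)$. There are constants $L>0$ and $s>1$ such that, for $R\in\D$ and $t\in\R$,
\begin{gather}
 \avg\sigma_R^{1-p}\approx e^{b_R},\qquad
 \avg{\sigma^s}_R^{1/s}\lesssim e^{-b_R/(p-1)},\label{eq:sigma}\\
 |R\cap\{b\ge t\}|\lesssim e^{b_R-t}|R|,\label{eq:tail}\\
 \avg{|b-b_R|}_R\le L.\label{eq:bmo}
\end{gather}
If some of the $m$ variables are frozen, almost every resulting slice of $w$ is a dyadic $A_p^*$ weight with no larger characteristic. Finally, for finite Haar sums $\Phi$,
\begin{equation}\label{eq:lower}
 \|\Phi\|_{L^{p'}(\sigma)}\lesssim\|S\Phi\|_{L^{p'}(\sigma)} .
\end{equation}
\end{lemma}

\begin{proof}
Both factors in the definition of $A_p^*$ are positive, so both are finite. Hence $\sigma$, $w^{1/2}$ and $b$ are integrable on $R$. The inequalities of Jensen and Kolmogorov give
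\[
 \avg\sigma_R^{1-p}\le e^{b_R}\le\avg{w^{1/2}}_R^2
 \le\frac4{|R|}\|w\chi_R\|_{L^{1,\infty}}\lesssim\avg\sigma_R^{1-p}.
\]
This proves \eqref{eq:tail} and the first part of \eqref{eq:sigma}. It also proves \eqref{eq:bmo}, because $|z|\le2e^{z/2}+(p-1)e^{-z/(p-1)}$.

For the slices it suffices to freeze one variable $y$. Write the $A_p^*$ condition on $I\times J$, and let the cube $J$ shrink to $y$. Apply the differentiation theorem to the countably many functions $\int_I\sigma(x,y)\,dx$ and $|\{x\in I:w(x,y)>\lambda\}|$, where $I$ is dyadic and $\lambda$ is rational.

It follows that (B) applies to $\sigma$ uniformly in each variable. By induction on $m$ and Minkowski's inequality,
\[
 \avg{\sigma^s}_{I\times J}^{1/s}
 \lesssim\big\langle\avg\sigma_J^s\big\rangle_I^{1/s}
 \le\big\langle\avg{\sigma^s}_I^{1/s}\big\rangle_J
 \lesssim\avg\sigma_{I\times J}.
\]
This completes \eqref{eq:sigma}. By (B) and Khintchine's inequality, $\int|\Phi|^{p'}\sigma\lesssim\mathbb E\int|\widetilde\Phi|^{p'}\sigma$, where $\widetilde\Phi$ is obtained by multiplying the Haar functions of one variable by independent random signs. Do this in each variable in turn, and then apply Khintchine's inequality for the $m$ families of signs. The result is \eqref{eq:lower}.
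\end{proof}

We will often use the following consequence of \eqref{eq:bmo}:
\begin{equation}\label{eq:step}
 |b_{R'}-b_R|\le2^nL\qquad\text{if }R'\subset R\text{ and }|R'|\ge2^{-n}|R|.
\end{equation}

\section{Necessary Conditions}\label{sec:nec}

\begin{theorem}\label{thm:nec}
Suppose that $M^\D$ satisfies \eqref{eq:vec}, or that $r=2$ and $S$ satisfies \eqref{eq:mult}. Then $w\in A_p^*(\D)$. If $p>r$, then $w\in A_p(\D)$.
\end{theorem}

\begin{proof}
Let $T$ denote $M^\D$ or $S$. If $f\ge0$ and $f\chi_R$ is supported in one child of $R\in\D$, then
\begin{equation}\label{eq:test}
 Tf\ge\avg f_R\quad\text{on }R.
\end{equation}
Take $f=\sigma\chi_F$, where $F$ is the intersection of a child of $R$ with $\{\sigma\le N\}$. We obtain $\|w\chi_R\|_{L^{1,\infty}}\sigma(F)^{p-1}\lesssim|R|^p$. Letting $N\to\infty$ and summing over the children shows that $w\in A_p^*(\D)$.

Now let $p>r$. Fix $R\in\D$, and multiply $w$ by a constant so that $b_R=0$. For an integer $k\ge1$, let $\mathcal Q_k$ be the family of maximal descendants $Q$ of $R$ with $b_Q>k$. Their unions $\Omega_k$ decrease with $k$. By \eqref{eq:step}, $b_Q\le k+2^nL$ for $Q\in\mathcal Q_k$.

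By \eqref{eq:bmo} and \eqref{eq:step}, there is a constant $D$ such that we can choose, inside one child of each $Q\in\mathcal Q_k$, a set of measure at least $2^{-n-1}|Q|$ on which $|b-k|\le D$. Let $f_k$ be the indicator of the union of these sets. Then $Tf_k\gtrsim1$ on $\Omega_k$ by \eqref{eq:test}. Also $\sum_kf_k\le2D+1$, and $\int f_kw\lesssim|R|$ by \eqref{eq:tail}. Therefore
\[
 \int\Big(\sum_{k=1}^Nf_k\Big)^pw\lesssim N|R|.
\]
If $T=M^\D$, then \eqref{eq:vec} applied to $(f_k)_{k\le N}$ gives
\begin{equation}\label{eq:gain}
 N^{p/r}\|w\chi_{\Omega_N}\|_{L^{1,\infty}}\lesssim N|R|.
\end{equation}
If $T=S$, take independent random signs $\epsilon_k$. The Kahane--Khintchine inequality gives $\mathbb E\,S(\sum_{k\le N}\epsilon_kf_k)\gtrsim N^{1/2}$ on $\Omega_N$. Since $L^{p,\infty}$ is normable, \eqref{eq:gain} follows again.

We have $w\ge e^{N-D}$ where $f_N=1$, so $\|w\chi_{\Omega_N}\|_{L^{1,\infty}}\gtrsim e^N|\Omega_N|$. Because $p>r$, we can now fix $N$, independently of $R$, so that (undoing the normalization)
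\[
 \sum_{Q\in\mathcal Q_N}e^{b_Q}|Q|\le\tfrac12e^{b_R}|R|.
\]
In particular $|\Omega_N|\le|R|/2$. Moreover, $w\le e^{N+b_R}$ a.e.\ on $R\setminus\Omega_N$. Repeat the construction inside each $Q\in\mathcal Q_N$, and continue. Almost every point belongs to only finitely many generations, so $w(R)\le2e^{N+b_R}|R|$. By \eqref{eq:sigma}, $w\in A_p(\D)$.
\end{proof}

Since $M^\D\le M$ and the bounds are uniform in $\D$, this proves necessity in Theorem \ref{thm:vec}. For Theorem \ref{thm:max}, test on $f=w^{-p'}\chi_{R\cap\{w>1/N\}}$ and let $N\to\infty$, as in \cite{Sw}. This gives
\[
 \|w\chi_R\|_{L^{q,\infty}}\Big(\int_Rw^{-p'}\Big)^{1/p'}
 \lesssim|R|^{1-\alpha/n}=|R|^{1/q+1/p'}.
\]
The $q$th power of this inequality is the condition $w^q\in A^*_{1+q/p'}$.

\section{Sufficiency}\label{sec:suff}

\subsection{The covering theorem}
As in \cite{CF}, we order the rectangles by their last side. One pass through this ordering reduces the total volume by a fixed factor. The error it makes in the averages is small when the total volume is large, so the pass can be repeated.

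\begin{proof}[Proof of Theorem \ref{thm:cover}]
We may assume that $f=0$ off $\Omega$. Write $V(\mathcal R)=\sum_{R\in\mathcal R}|R|$. Call a finite family $\mathcal P\subset\D$ an \emph{$\eta$-refinement} of $\mathcal R$ if it has the same union and each $P\in\mathcal P$ lies in some $R\in\mathcal R$ with $|\avg f_P-\avg f_R|\le\eta$. When refinements are composed, their errors add.

If $m=1$, take the maximal cubes. Let $m\ge2$, put $a=2(m-1)$, and assume the theorem for $m-1$ parameters, with constant $C'$. We claim that, for $0<\eta\le1$, the family $\mathcal R$ has a $2\eta$-refinement $\mathcal P$ with
\begin{equation}\label{eq:pass}
 V(\mathcal P)\le\tfrac14V(\mathcal R)+C_0\eta^{-a}|\Omega|.
\end{equation}

Assume this for the moment, and let $N_*=(B/\varepsilon)^a$ with $B$ a large constant. As long as the current family has $N:=V/|\Omega|>N_*$, apply \eqref{eq:pass} with $\eta=(4C_0/N)^{1/a}$. Each application at least halves $N$, so the process ends with $N\le N_*$. Summing backwards from the last application, the total error is at most
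\[
 2(4C_0/N_*)^{1/a}\sum_{j\ge0}2^{-j/a}.
\]
This is at most $\varepsilon$ when $B$ is large, which proves the theorem.

To prove \eqref{eq:pass}, write points as $(x,y)$ with $y\in\R^{n_m}$, and write $R=I_R\times J_R$ with $J_R\in\D_m$. Put $f_J(x)=\avg{f(x,\cdot)}_J$ and $K=4C'\eta^{2-a}$. Call a subfamily $\mathcal B\subset\mathcal R$ \emph{crowded} if
\[
 \sum_{R\in\mathcal B}|I_R|>K\Big|\bigcup_{R\in\mathcal B}I_R\Big|.
\]
If $\mathcal A$ has no crowded subfamily, then
\begin{equation}\label{eq:embed}
 \sum_{R\in\mathcal A}|I_R|\,|\avg g_{I_R}|^2\lesssim K\|g\|_2^2 .
\end{equation}
Indeed, the sum of $|I_R|$ over those $R\in\mathcal A$ with $|\avg g_{I_R}|>\lambda$ is at most $K|\{Mg>\lambda\}|$, where $M$ acts in $x$, and $M$ is bounded on $L^2$.

Consider the finitely many $J\in\D_m$ that lie in some $J_R$ and satisfy $|J|\ge\min_R|J_R|$. We visit them in order of decreasing size. The rectangles \emph{present} at $J$ are those with $J_R=J$, together with those passed down from the parent of $J$. We treat them as follows.
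\begin{enumerate}
\item[(i)] While the present rectangles contain a crowded subfamily $\mathcal B$, remove it. Apply the induction hypothesis to $\{I_R:R\in\mathcal B\}$, $f_J$ and $\eta$. For every resulting rectangle $P'$, put $P'\times J$ into $\mathcal P$. Let $\mathcal A_J$ be the family left when no crowded subfamily remains.
\item[(ii)] If $J$ has the minimal size, put $I_R\times J$ into $\mathcal P$ for every $R\in\mathcal A_J$.
\item[(iii)] Otherwise, let $R\in\mathcal A_J$. If $|\avg f_{I_R\times J'}-\avg f_R|>\eta$ for some child $J'$ of $J$, put $I_R\times J$ into $\mathcal P$. If not, pass $R$ down to all children of $J$.
\end{enumerate}
Whenever $R$ is present at $J$, we have $|\avg f_{I_R\times J}-\avg f_R|\le\eta$. The cubes at which $R$ is present but not passed down partition $J_R$. Hence $\mathcal P$ is a $2\eta$-refinement.

A family $\mathcal B$ removed in (i) contributes volume at most
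\[
 C'\eta^{2-a}|J|\,\Big|\bigcup_{R\in\mathcal B}I_R\Big|
 \le\frac14\sum_{R\in\mathcal B}|I_R\times J|.
\]
So (i) contributes at most $V(\mathcal R)/4$ in total. The cubes in (ii) are disjoint and $\mathcal A_J$ is not crowded, so (ii) contributes at most $K|\Omega|$.

For (iii), let $\Delta_Jf(x,y)=\sum_{J'}(f_{J'}(x)-f_J(x))\chi_{J'}(y)$, summed over the children of $J$, and let
\[
 Z_R(y)=\sum_{J:\,R\in\mathcal A_J}\avg{\Delta_Jf(\cdot,y)}_{I_R}.
\]
If (iii) puts $I_R\times J$ into $\mathcal P$ because of the child $J'$, then on $J'$ this sum telescopes to $\avg f_{I_R\times J'}-\avg f_R$. Thus $|Z_R|>\eta$ on $J'$. For fixed $R$ these cubes $J$ are disjoint. By orthogonality and \eqref{eq:embed}, the contribution of (iii) is at most
\begin{align*}
 \frac{2^n}{\eta^2}\sum_R|I_R|\,\|Z_R\|_2^2
 &=\frac{2^n}{\eta^2}\sum_J\int\sum_{R\in\mathcal A_J}
   |I_R|\,|\avg{\Delta_Jf(\cdot,y)}_{I_R}|^2\,dy\\
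 &\lesssim\frac K{\eta^2}\sum_J\|\Delta_Jf\|_2^2
 \le\frac K{\eta^2}|\Omega|.
\end{align*}
This proves \eqref{eq:pass}.
\end{proof}

\subsection{The structure theorem}
We first construct $E'$ in one parameter. We then show that the required bound passes from slices to rectangles.

\begin{lemma}\label{lem:one}
Let $m=1$, $w\in A_p^*(\D)$ and $\eta>0$. Every set $E$ of finite measure has a subset $E'$ such that $|E\setminus E'|\le\eta|E|$ and $\avg{w\chi_{E'}}_Q\le C_\eta e^{b_Q}$ for all $Q\in\D$.
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$, let $E_k=E\cap\{k\le b<k+1\}$. For $j\ge1$, let $U_{k,j}$ be the union of the cubes $Q\in\D$ with
\begin{equation}\label{eq:heavy}
 e^k|E_k\cap Q|>e^{-j/2}e^{b_Q}|Q|.
\end{equation}
For such a cube, \eqref{eq:tail} gives
\[
 |E_{k+j}\cap Q|\lesssim e^{b_Q-k-j}|Q|\le e^{-j/2}|E_k\cap Q|.
\]
Sum over the maximal members of a finite collection of these cubes and pass to the limit. We get $|E_{k+j}\cap U_{k,j}|\lesssim e^{-j/2}|E_k|$. Hence, if $j_0$ is large in terms of $\eta$, the set
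\[
 E'=E\setminus\bigcup_{k\in\mathbb Z}\,\bigcup_{j\ge j_0}(E_{k+j}\cap U_{k,j})
\]
satisfies $|E\setminus E'|\le\eta|E|$.

Suppose that $Q$ meets $E'\cap E_l$. For each $j\ge j_0$, the inequality \eqref{eq:heavy} must fail with $k=l-j$, so $w(E_{l-j}\cap Q)\lesssim e^{-j/2}e^{b_Q}|Q|$. For $0\le j<j_0$, we have $w(E_{l-j}\cap Q)\lesssim e^{b_Q}|Q|$ by \eqref{eq:tail}. Therefore
\[
 \sum_{k\le l}w(E_k\cap Q)\lesssim(j_0+1)e^{b_Q}|Q|.
\]
Taking the supremum over all such $l$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $w\in A_p^*(\D)$ and $0\le u\le w$. Suppose that, for each $i$ and almost every value of the other variables, the averages in the $i$th variable satisfy
\[
 \avg u_Q\le A\exp\avg b_Q\qquad(Q\in\D_i).
\]
Then $\avg u_R\lesssim Ae^{b_R}$ for all $R\in\D$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being the hypothesis. By monotone convergence we may assume that $u$ vanishes outside a set on which $b$ is bounded. Then \eqref{eq:tail} shows that
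\[
 \Lambda:=\sup_{R\in\D}e^{-b_R}\avg u_R<\infty .
\]
Fix $R=I\times J$ with $J\in\D_m$. Multiplying $u$ and $w$ by the same constant, which does not change $\Lambda$, we arrange that $b_R=0$. Let $N\le t$ be large integers, to be chosen, and put
\begin{align*}
 \gamma(x)&=\avg{b(x,\cdot)}_J,& X&=\{x\in I:\gamma(x)>t\},\\
 \beta(y)&=\avg{b(\cdot,y)}_I,& Y&=\{y\in J:\beta(y)>t\}.
\end{align*}
By \eqref{eq:bmo}, $|X|\le L|I|/t$. Use the hypothesis on the slices $\{x\}\times J$ with $x\notin X$. Use the induction hypothesis, which applies by Lemma \ref{lem:basic}, on the slices $I\times\{y\}$ with $y\notin Y$. This gives
\begin{equation}\label{eq:outside}
 u\big(R\setminus(X\times Y)\big)\lesssim Ae^t|R|.
\end{equation}

We estimate $u(X\times Y)$ in $N$ different ways. For $1\le k\le N$, let $\mathcal J_k$ be the family of maximal dyadic cubes $J'\subset J$ with $\avg\beta_{J'}=b_{I\times J'}>k$. These cubes cover almost all of $Y$. By \eqref{eq:step},
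\begin{equation}\label{eq:level}
 k<b_{I\times J'}\le k+2^nL\le\tau:=N+2^nL .
\end{equation}
For each $J'\in\mathcal J_k$, select the maximal descendants $I'$ of $I$ with $b_{I'\times J'}>\tau$. Let $\mathcal P_k$ be the family of all the resulting rectangles $I'\times J'$. Its members are disjoint, and they satisfy $\tau<b_P\le\tau+2^nL$.

Given $J'$, let $X'$ be the part of $X$ outside the selected rectangles $I'$. Every descendant $I''$ of $I$ that meets $X'$ has $b_{I''\times J'}\le\tau$. We can cover $X'$ by such descendants with total volume arbitrarily close to $|X'|$. Hence $u(X'\times J')\le\Lambda e^\tau|X||J'|$. It follows that, for every $k\le N$,
\begin{equation}\label{eq:inside}
 u(X\times Y)\lesssim\Lambda e^\tau\Big(\frac{|R|}t+\sum_{P\in\mathcal P_k}|P|\Big).
\end{equation}

The families $\mathcal P_k$ occupy essentially different parts of one level set of $b$. To see this, let
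\[
 G_k=\{(x,y)\in R:\ b(x,y)\ge\tau-D,\ |\beta(y)-k|\le D\}.
\]
For $P=I'\times J'\in\mathcal P_k$, we have $b_P>\tau$ and $\avg{|b-b_P|}_P\le L$. Also, \eqref{eq:bmo} on $I\times J'$ and \eqref{eq:level} give $\avg{|\beta-k|}_{J'}\le(2^n+1)L$. With $D=4(2^n+1)L$, Chebyshev's inequality yields $|P\cap G_k|\ge|P|/2$. A point lies in at most $2D+1$ of the sets $G_k$. So, by \eqref{eq:tail} for the rectangle $R$,
\[
 \sum_{k=1}^N\sum_{P\in\mathcal P_k}|P|
 \lesssim|R\cap\{b\ge\tau-D\}|\lesssim e^{-\tau}|R|.
\]
Average \eqref{eq:inside} over $k$ and add \eqref{eq:outside}. We obtain
\[
 \avg u_R\le CAe^t+C\Lambda\Big(\frac{e^N}t+\frac1N\Big),
\]
with $C$ independent of $N$, $t$ and $R$. Choose first $N$ and then $t$ so that the last term is at most $\Lambda/2$. Taking the supremum over $R$ gives $\Lambda\lesssim A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $w\in A_p^*(\D)$, $|E|<\infty$ and $\eta>0$. For each $i$, apply Lemma \ref{lem:one}, with $\eta/m$, on almost every slice in the $i$th variable. By Lemma \ref{lem:basic}, the same $j_0$ works on all these slices. The construction involves only countably many measurable conditions, so it produces a measurable subset of $E$. Let $E'$ be the intersection of these $m$ subsets. Fubini's theorem and Lemma \ref{lem:slice} give
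\begin{equation}\label{eq:major}
 |E\setminus E'|\le\eta|E|,\qquad
 \avg{w\chi_{E'}}_R\le C_\eta e^{b_R}\quad(R\in\D).
\end{equation}
If $w\in A_p^*$, do this for each of the $3^n$ grids with $\eta=3^{-n}/2$, and intersect the resulting sets. By \eqref{eq:sigma}, the pair $(w\chi_{E'},w)$ satisfies the $A_p$ condition on these grids, and hence on all rectangles.

For the converse, take $E=R\cap\{w>\lambda\}$. Then
\[
 \lambda|E|\le2w(E')\le2C|R|\avg\sigma_R^{1-p}.\qedhere
\]
\end{proof}

\subsection{Two-weight estimates}
In this subsection $w\in A_p^*(\D)$, and $u\ge0$ is any function with
\begin{equation}\label{eq:u}
 \avg u_R\lesssim e^{b_R}\qquad(R\in\D).
\end{equation}

\begin{lemma}\label{lem:sup}
For all numbers $a_R\ge0$, $R\in\D$,
\[
 \int\Big(\sup_Ra_R\chi_R\Big)u\lesssim\int\sup_Ra_Re^{b_R}\chi_R .
\]
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, let $F_j=\{|b-j|\le4L+1\}$. Let $\Omega$ be a finite union of rectangles $R\in\D$ with $j\le b_R<j+1$. By \eqref{eq:bmo}, each of them satisfies $|R\cap F_j|\ge\frac34|R|$.

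Apply Theorem \ref{thm:cover} with $f=\chi_{F_j}$ and $\varepsilon=\frac14$. Each resulting $P$ satisfies $|P\cap F_j|\ge\frac12|P|$. Since $|b-b_P|\le4L$ on at least three quarters of $P$, it follows that $b_P\le j+8L+1$. Thus
\begin{equation}\label{eq:open}
 u(\Omega)\le\sum_Pu(P)\lesssim e^j|\Omega|\lesssim e^j|\Omega\cap F_j|.
\end{equation}
The last step holds because $M\chi_{\Omega\cap F_j}\ge\frac34$ on $\Omega$.

We may assume that only finitely many $a_R$ are nonzero. Let $H=\sup_Ra_Re^{b_R}\chi_R$. Let $\Omega_{j,k}$ be the union of the rectangles with $j\le b_R<j+1$ and $2^k<a_Re^{b_R}\le2^{k+1}$. The sets $F_j$ have bounded overlap, so \eqref{eq:open} gives
\[
 \int\Big(\sup_Ra_R\chi_R\Big)u
 \le\sum_{j,k}2^{k+1}e^{-j}u(\Omega_{j,k})
 \lesssim\sum_{j,k}2^k|\{H>2^k\}\cap F_j|\lesssim\int H.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:twoM}
If $p\le r\le\infty$, then $M^\D$ is bounded from $L^p(w;\ell^r)$ to $L^p(u;\ell^r)$.
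\end{theorem}

\begin{proof}
Let $t=(sp')'<p$. H\"older's inequality and \eqref{eq:sigma} give
\[
 \avg{|f|}_R\,e^{b_R/p}\lesssim\avg{|fw^{1/p}|^t}_R^{1/t}.
\]
By Lemma \ref{lem:sup} with $a_R=\avg{|f|}_R^p$,
\[
 \int(M^\D f)^pu\lesssim\int M(|fw^{1/p}|^t)^{p/t}\lesssim\int|f|^pw.
\]
This also settles $r=\infty$. For $r<\infty$, let $\theta=p/r$, $F=\|(f_k)\|_{\ell^r}$ and $g_k=|f_k|^{r/p}F^{1-r/p}$, with $g_k=0$ where $F=0$. Then $|f_k|=g_k^\theta F^{1-\theta}$ and $\sum_kg_k^p=F^p$. By H\"older's inequality,
\[
 \|(M^\D f_k)\|_{\ell^r}^p
 \le\Big(\sum_k(M^\D g_k)^p\Big)^\theta(M^\D F)^{p(1-\theta)}
 \le\sum_k(M^\D g_k)^p+(M^\D F)^p.
\]
Now integrate against $u$ and use the scalar estimate.
\end{proof}

The next proof passes through a square function with averaged weights, a device familiar from matrix weight theory \cite{Vol}.

\begin{theorem}\label{thm:twoS}
If $1<p\le2$, then $S$ is bounded from $L^p(w)$ to $L^p(u)$.
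\end{theorem}

\begin{proof}
By monotone convergence, we may restrict the sum defining $Sf$ to finitely many $h$ with $c_h:=\avg{fh}_{R_h}\ne0$. In expressions indexed by $h$ we write $R=R_h$. Put
\[
 g=\Big(\sum_h|c_h|^2e^{2b_R/p}\chi_R\Big)^{1/2},\qquad
 d_R=e^{-b_R/p}\avg g_R>0 .
\]
Let $G_1=\sup_hd_R^p\chi_R$ and $G_2=\sum_h|c_h|^2d_R^{p-2}\chi_R$. Since $p\le2$,
\[
 (Sf)^p\le G_1^{1-p/2}G_2^{p/2}\le G_1+G_2 .
\]
Lemma \ref{lem:sup} gives $\int G_1u\lesssim\int(Mg)^p\lesssim\int g^p$. By \eqref{eq:u} and Jensen's inequality,
\[
 \int G_2u\lesssim\sum_h|c_h|^2e^{2b_R/p}\avg g_R^{p-2}|R|
 \le\sum_h|c_h|^2e^{2b_R/p}\int_Rg^{p-2}=\int g^p .
\]

It remains to show that $\|g\|_p\lesssim\|f\|_{L^p(w)}$. By duality there is a sequence $(\phi_h)$ of norm one in $L^{p'}(\ell^2)$ such that
\[
 \|g\|_p=\sum_hc_he^{b_R/p}\int_R\phi_h=\int f\Phi,\qquad
 \Phi=\sum_he^{b_R/p}\avg{\phi_h}_R\,h .
\]
By H\"older's inequality and \eqref{eq:lower}, it suffices to prove that $\|S\Phi\|_{L^{p'}(\sigma)}\lesssim1$.

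Let $\kappa=p'/2\ge1$ and $t=(s\kappa)'<\kappa'$, and let $\psi\ge0$ satisfy $\|\psi\|_{\kappa'}=1$. By \eqref{eq:sigma},
\[
 \avg{\sigma^{1/\kappa}\psi}_R
 \le\avg{\sigma^s}_R^{1/(s\kappa)}\avg{\psi^t}_R^{1/t}
 \lesssim e^{-2b_R/p}\avg{\psi^t}_R^{1/t}.
\]
Therefore, by the unweighted case of (A),
\[
 \int(S\Phi)^2\sigma^{1/\kappa}\psi
 \lesssim\sum_h|\avg{\phi_h}_R|^2\avg{\psi^t}_R^{1/t}|R|
 \le\int\sum_h(M\phi_h)^2\,M(\psi^t)^{1/t}\lesssim1 .
\]
The supremum of the left side over $\psi$ equals $\|S\Phi\|^2_{L^{p'}(\sigma)}$.
\end{proof}

\subsection{The multiplier inequalities}
We finish with the standard dualization of weak $L^1$ by major subsets; see \cite{MS}.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:vec}]
For $A_p$ weights the inequalities follow from (A) and Chebyshev's inequality. So let $w\in A_p^*(\D)$. Let $(G,F)$ be either $(\|(M^\D f_k)\|_{\ell^r},\|(f_k)\|_{\ell^r})$ with $p\le r$, or $(Sf,|f|)$ with $p\le2$.

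Let $E$ be a subset of $\{wG^p>\lambda^p\}$ of finite measure, and take $E'$ from \eqref{eq:major} with $\eta=\frac12$. Then $u=w\chi_{E'}$ satisfies \eqref{eq:u}, uniformly in $E$. By Theorem \ref{thm:twoM} or Theorem \ref{thm:twoS},
\[
 \lambda^p|E|\le2\lambda^p|E'|\le2\int G^pu\lesssim\int F^pw .
\]
Taking the supremum over $E$ and $\lambda$ proves the result for $S$ and for $M^\D$. The result for $M$ follows by summing over $3^n$ grids.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:max}]
The case $\alpha=0$ is contained in Theorem \ref{thm:vec}. For $\alpha>0$ we use a pointwise estimate of the kind found in \cite{GPS}. Let $t=1+q/p'=q(1-\alpha/n)$, so that $w^q\in A_t^*$. Suppose that $\|fw\|_p=1$, and define $g\ge0$ by $g^tw^q=|fw|^p$. Then $|f|=g^{t/q}|fw|^{p\alpha/n}$, and H\"older's inequality gives $M_\alpha f\le(Mg)^{t/q}$. By the case $\alpha=0$,
\[
 \|wM_\alpha f\|_{L^{q,\infty}}^q\le\|w^q(Mg)^t\|_{L^{1,\infty}}
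 \lesssim\int g^tw^q=1.\qedhere
\]
\end{proof}

\end{document}
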